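\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbf H}
\newcommand{\II}{\mathbf I}
\newcommand{\DD}{\mathbf D}
\newcommand{\law}{\mathcal L}
\newcommand{\Z}{\mathbb Z}

\title{A near-optimal Balog--Szemer\'edi--Gowers theorem\\ for many summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite subset of an abelian group and let $k\ge450$. Suppose that a proportion $1/K$ of the $k$-tuples from $A$ have their sums in a set of size $C|A|$. We find $A'\subseteq A$ with $|A'|\ge\frac14K^{-2/k}|A|$ and $|\ell A'|\le12(KC)^{1+O(\ell/\sqrt k)}|A|$ for every $\ell$. The best previous bound had $\log k$ in place of $\sqrt k$, and lost a factor $(KC)^{O(1/\log k)}$ in the size of $A'$. We show that $\sqrt k$ is optimal up to a factor $O(\log k)$. Thus the theorem of Borenstein and Croot needs $\eps^{-2+o(1)}$ summands, where earlier proofs used exponentially many in $1/\eps$. We also answer their question about distinct sets, reduce the degree in the hypergraph theorem of Sudakov, Szemer\'edi and Vu to $O(\sqrt k)$, and prove an asymmetric Balog--Szemer\'edi--Gowers theorem with exponents polynomial in $1/\eps$.
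\end{abstract}

\section{Introduction}

Sets of summands are finite nonempty subsets of an abelian group $G$. We write $\ell A$ for the $\ell$-fold sumset and $[k]=\{1,\dots,k\}$. Logarithms are natural. For a set $S$ of tuples, $\Sigma(S)$ is the set of their coordinate sums. Our basic hypothesis is
\begin{equation}\label{hyp}
|A|=n,\qquad S\subseteq A^k,\qquad |S|\ge n^k/K,\qquad |\Sigma(S)|\le N.
\end{equation}
Put $M=KN/n$. Since $|S|\le Nn^{k-1}$, we have $M\ge1$.

\subsection{Previous results}

Borenstein and Croot \cite{BC} proved the following.

\begin{quote}
\textbf{(BC)} For $0<\eps<1/2$ and $c>1$ there is $\delta>0$ such that the following holds for all sufficiently large $k$ and all sufficiently large $A$. If $S\subseteq A^k$, $|S|\ge|A|^{k-\delta}$ and $|\Sigma(S)|<|A|^c$, then some $A'\subseteq A$ satisfies $|A'|\ge|A|^{1-\eps}$ and $|\ell A'|\le|A'|^{c(1+\eps\ell)}$ for all $\ell\ge1$.
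\end{quote}

Their iteration gives a threshold $\exp(O_c(1/\eps))$ for $k$, and $\delta=\exp(-O_c(1/\eps))$. To my knowledge, the best quantitative form is due to Mudgal. For real sets satisfying \eqref{hyp}, \cite[Proposition 2.3]{Mu} and dyadic pigeonholing give $A'\subseteq A$ with
\begin{equation}\label{old}
|A'|\gg M^{-O(1/\log k)}n,\qquad |pA'-qA'|\ll_{p,q}KN\,M^{O((p+q)/\log k)}.
\end{equation}
A version for $kA'$ in abelian groups, also due to Mudgal, is recorded in \cite[Theorem 1.6]{Lee}. Fischer, Jin and Xu \cite{FJX} recently proved a related structure theorem for integer sets with a popular $k$-fold sum, stated for an unspecified $k=k(c,\eps)$.

For distinct sets the corresponding hypothesis is
\begin{equation}\label{hyp2}
|A_i|=n,\qquad S\subseteq A_1\times\dots\times A_k,\qquad |S|\ge n^k/K,\qquad|\Sigma(S)|\le Cn,
\end{equation}
where $K,C\ge1$. Sudakov, Szemer\'edi and Vu \cite{SSV} found subsets $A_i'\subseteq A_i$ for which $n/|A_i'|$ and $|A_1'+\dots+A_k'|/n$ are bounded by polynomials in $K$ and $C$. Lee \cite{Lee} improved their bounds to
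\begin{equation}\label{lee}
|A_i'|\ge\frac{n}{2^{i+2}K},\qquad |A_1'+\dots+A_k'|\ll_kK^{(k^2+5k-4)/2}C^{2k-1}n.
\end{equation}
Borenstein and Croot asked for a bound of the form $|A_1'+\dots+A_\ell'|\le C^{1+\eps}K^{d_k}n$ when $\ell$ is much smaller than $k$. Their theorem treats equal sets only.

\subsection{New results}

\begin{theorem}\label{main}
Assume \eqref{hyp}, with $k\ge450$. There is $A'\subseteq A$ such that, for all integers $p,q\ge0$,
\[
|A'|\ge\tfrac14K^{-2/k}n,\qquad |pA'-qA'|\le12\,KN\,M^{620(p+q)/\sqrt k}.
\]
For any fixed $\eta>0$, the size bound can be improved to $|A'|\ge(1-\eta)K^{-(1+\eta)/k}n$ if $450$ and $620$ are replaced by constants depending on $\eta$.
\end{theorem}

Compared with \eqref{old}, the growth exponent falls from $1/\log k$ to $1/\sqrt k$, and the size of $A'$ no longer depends on $N$. The density $K^{-1/k}$ and the main term $KN$ are both essentially best possible (Section~\ref{other}). The next two results show that the growth exponent is optimal up to a logarithm.

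\begin{corollary}\label{bc}
Statement \textup{(BC)} holds with $\delta=\eps/4$, for all $k\ge(2500/\eps)^2$ and all $|A|\ge n_0(\eps)$, uniformly in $c>1$.
\end{corollary}

\begin{theorem}\label{lower}
Let $c>1$, let $5\sqrt k>2^{c-1}$, and put $\ell=\lfloor60\sqrt k\rfloor$. Suppose that
\[
0<\eps\le\frac{c-1}{120\,c\,\sqrt k\,\log(5\sqrt k)}.
\]
There are arbitrarily large sets $A$, and $S\subseteq A^k$ with $|S|\ge|A|^k/2$ and $|\Sigma(S)|<|A|^c$, such that every $A'\subseteq A$ with $|A'|\ge|A|^{1-\eps}$ has $|\ell A'|>|A|^{c(1+\eps\ell)}$.
\end{theorem}

So for fixed $c$ and $\eps\to0$, the least threshold $k_0(\eps,c)$ for $k$ in (BC) satisfies
\[
\frac1{\eps^2\log^2(1/\eps)}\ll_ck_0(\eps,c)\ll\frac1{\eps^2}.
\]
I have not closed the logarithmic gap, and the constants are not optimized.

Theorem~\ref{main} comes from a statement that allows distinct sets and one extra set of arbitrary size.

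\begin{theorem}\label{general}
Let $0<\theta\le1/2$ and $\theta k\ge225$. Let $B,A_1,\dots,A_k\subseteq G$, and let $0<n\le\min_i|A_i|$. Suppose that $S\subseteq B\times A_1\times\dots\times A_k$ has density at least $1/K$ and that $|\Sigma(S)|\le N$. Put $M=KN/n$. Then there are $B'\subseteq B$, a set $I\subseteq[k]$ with $|I|\ge(1-\theta)k$, and sets $A_i'\subseteq A_i$ for $i\in I$, such that
\begin{equation}\label{sizes}
|B'|\ge\frac{|B|}{4K},\qquad \prod_{i\in I}\frac{|A_i'|}{|A_i|}\ge\frac1{6K}\Big(\frac{\theta}{2e}\Big)^{\theta k/2},
\end{equation}
and
\begin{equation}\label{growth}
|B'\pm A_{i_1}'\pm\dots\pm A_{i_\ell}'|\le12\,KN\,M^{216\,\theta^{-3/2}\ell/\sqrt k}
\end{equation}
for all $\ell\ge0$, all $i_1,\dots,i_\ell\in I$ (repetitions allowed) and all choices of signs.
\end{theorem}

\begin{corollary}\label{distinct}
Assume \eqref{hyp2}, with $k>450$.
\begin{enumerate}
\item[(a)] There are $A_i'\subseteq A_i$ with $|A_i'|\ge n/(8kCK^2)$ for every $i\in[k]$, such that for all $\ell$ and all $i_1,\dots,i_\ell\in[k]$,
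\[
|A_{i_1}'+\dots+A_{i_\ell}'|\le12\,(2KC)^{1+620\ell/\sqrt k}\,n.
\]
\item[(b)] There are $A_i'\subseteq A_i$ with $|A_i'|\ge n/(24K)$ for every $i\in[k]$, such that
\[
|A_1'+\dots+A_k'|\le(2KC)^{O(\sqrt k)}\,n,
\]
with an absolute implied constant.
\end{enumerate}
\end{corollary}

Up to an absolute constant factor, part (a) gives the bound that Borenstein and Croot asked for, with $d_k=1+\eps$, whenever $\ell\le\eps\sqrt k/620$. Part (b) reduces both degrees in \eqref{lee} to $O(\sqrt k)$.

Finally, let $\mathsf E(A,B)$ count the solutions of $a+b=a'+b'$ with $a,a'\in A$ and $b,b'\in B$.

\begin{corollary}\label{asym}
Suppose that $\mathsf E(A,B)\ge|A|^2|B|/K$, and put $L=|B|/|A|$. Let $0<\eps\le1$ and $s=\lceil(440/\eps)^2\rceil$. There are $A'\subseteq A$ and $B'\subseteq B$ such that, for all $p,q\ge0$,
\[
|A'|\ge\frac{|A|}{4K},\qquad|B'|\ge\frac{|B|}{4K^s},\qquad|B'+pA'-qA'|\le12K^s(K^sL)^{\eps(p+q)}|B|.
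\]
\end{corollary}

In the corresponding statement of Tao and Vu \cite[Section 2.6]{TV}, the exponents of $K$ are exponential in $1/\eps$ (see also \cite[Appendix]{Sh}), and both subsets lose a factor $L^\eps$ in size. The theorems of \cite{TV,FJX} also produce an auxiliary set of small doubling, which ours do not.

\subsection{Method}

The proofs in \cite{BC,Mu} repeatedly halve the number of summands until the ordinary Balog--Szemer\'edi--Gowers theorem applies, so they have only $\log k$ steps to pigeonhole over. We instead take a random tuple from $S$ and condition on the sums of about $\sqrt k$ blocks, each of length about $\sqrt k$. This makes the blocks exactly independent. Since there are many blocks, adding half of one more block to a suitable partial sum increases its entropy very little. Since the blocks are long, a half-block sum reveals very little about any one coordinate. Lemma~\ref{count} turns these two facts into a bound on complete sumsets.

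The use of entropy for sumsets follows Kaimanovich and Vershik \cite{KV}, Madiman \cite{Ma} and Tao \cite{Tao}. Conditional independence is the basis of the entropic Balog--Szemer\'edi--Gowers lemma in \cite{Tao}, and conditioning on sums is central in the work of Gowers, Green, Manners and Tao \cite{GGMT}.

\section{From entropy to complete sumsets}

All random variables take finitely many values. We write $\law$ for the law, $\HH$ for entropy, $\II$ for mutual information and $\DD$ for relative entropy. Relative entropy is nonnegative, is additive over product measures, and does not increase when the same map is applied to both measures. For every probability measure $\nu$,
\begin{equation}\label{radius}
\II(Z;Y)\le\E_Z\,\DD\big(\law(Y\mid Z)\,\|\,\nu\big),
\end{equation}
since the difference is $\DD(\law(Y)\|\nu)$. For independent $G$-valued $V,Y_1,\dots,Y_\ell$ we have $\HH(V+Y_1)\ge\HH(V)$ and
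\begin{equation}\label{kv}
\HH(V+Y_1+\dots+Y_\ell)-\HH(V)\le\sum_{t=1}^\ell\big(\HH(V+Y_t)-\HH(V)\big).
\end{equation}
This is the inequality of \cite{KV,Ma}. It follows by summing the data processing inequalities $\II(Y_t;V+Y_1+\dots+Y_t)\le\II(Y_t;V+Y_t)$.

Fix a $G$-valued random variable $V$. Let $(\xi,P,R)$ be a triple independent of $V$, where $\xi$ and $P$ are $G$-valued and $R$ is arbitrary. For $a$ in the support of $\xi$, define the \emph{cost} of $a$ to be $\kappa(a)=\kappa^1(a)+\kappa^2(a)+\kappa^3(a)$, where
\begin{align*}
\kappa^1(a)&=\DD\big(\law(P,R\mid\xi=a)\,\|\,\law(P,R)\big),\\
\kappa^2(a)&=\DD\big(\law(P+\xi,R\mid\xi=a)\,\|\,\law(P+\xi,R)\big),\\
\kappa^3(a)&=\HH(V+P\mid R,\ \xi=a)-\HH(V).
\end{align*}
These terms are nonnegative and depend only on the laws of $V$ and of the triple. The average cost is
\begin{equation}\label{avg}
\E\kappa(\xi)=\II(\xi;P,R)+\II(\xi;P+\xi,R)+\HH(V+P\mid R,\xi)-\HH(V).
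\end{equation}

\begin{lemma}\label{count}
Let $f$ be a probability mass function on $G$, and let $B'$ be a set with $\E\log(1/f(b+V))\le\beta$ for all $b\in B'$. For $1\le t\le\ell$, let $(\xi_t,P_t,R_t)$ be a triple as above, and let $F_t$ be a set of elements whose costs for this triple are at most $\gamma$. Then for every choice of signs,
\[
|B'\pm F_1\pm\dots\pm F_\ell|\le e^{\beta+\ell\gamma}.
\]
\end{lemma}

\begin{proof}
The cost of $-a$ for $(-\xi,P+\xi,R)$ equals the cost of $a$ for $(\xi,P,R)$, because the first two terms are exchanged and the third is unchanged. So we may assume that all signs are positive. Write $\kappa_t$ for the cost for the $t$-th triple.

Fix one representation of each element of $B'+F_1+\dots+F_\ell$. Let $Y$ be uniform on this sumset, and let $Y=b+a_1+\dots+a_\ell$ be its representation. Thus $b$ and the $a_t$ are functions of $Y$. Given $Y$, sample independently a copy of $V$ and pairs $(\tilde P_t,\tilde R_t)$ with laws $\law(P_t,R_t\mid\xi_t=a_t)$. Put $W=V+\sum_t\tilde P_t$ and $\tilde R=(\tilde R_1,\dots,\tilde R_\ell)$. Then
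\begin{align}
\HH(Y)&=\II(Y;W,\tilde R)+\HH(W+Y\mid W,\tilde R)\notag\\
&\le\II(Y;W,\tilde R)+\HH(W+Y\mid\tilde R)\notag\\
&\le\II(Y;W,\tilde R)+\II(Y;W+Y,\tilde R)+\HH(W\mid Y,\tilde R).\label{three}
\end{align}

Let $\phi$ be the map $(v,(p_t,r_t)_t)\mapsto(v+\sum_tp_t,(r_t)_t)$. Given $Y$, the law of $(W,\tilde R)$ is the image under $\phi$ of
\[
\law(V)\otimes\bigotimes_t\law(P_t,R_t\mid\xi_t=a_t).
\]
Apply \eqref{radius}, with $\nu$ the image under $\phi$ of $\law(V)\otimes\bigotimes_t\law(P_t,R_t)$. This gives
\[
\II(Y;W,\tilde R)\le\sum_t\E\kappa_t^1(a_t).
\]

Next, $W+Y=(b+V)+\sum_t(\tilde P_t+a_t)$. Given $Y$, the law of $(W+Y,\tilde R)$ is therefore the image under $\phi$ of
\[
\law(b+V)\otimes\bigotimes_t\law(P_t+\xi_t,R_t\mid\xi_t=a_t).
\]
Compare this with the image of $f\otimes\bigotimes_t\law(P_t+\xi_t,R_t)$. For each fixed $b\in B'$ we have $\DD(\law(b+V)\|f)\le\beta-\HH(V)$, so
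\[
\II(Y;W+Y,\tilde R)\le\beta-\HH(V)+\sum_t\E\kappa_t^2(a_t).
\]

Finally, given $Y$ and $\tilde R$, the variables $V,\tilde P_1,\dots,\tilde P_\ell$ are independent and $V$ has its original law. Applying \eqref{kv} and averaging gives
\[
\HH(W\mid Y,\tilde R)\le\HH(V)+\sum_t\E\kappa_t^3(a_t).
\]
Substituting the three bounds into \eqref{three} gives $\HH(Y)\le\beta+\ell\gamma$.
\end{proof}

\section{Proof of Theorem~\ref{general}}

Put $A_0=B$, $\Sigma=\Sigma(S)$ and $\Lambda=\log M$. We have $\Lambda\ge0$ because $|S|\le N\prod_{i\ne1}|A_i|$. Enlarge $S$ to the set of all tuples in $A_0\times\dots\times A_k$ whose sum lies in $\Sigma$, and let $\rho\ge1/K$ be its density.

Let $X=(X_0,\dots,X_k)$ be uniform on $S$, and let $T=\sum_iX_i$. For comparison, let $X^*$ be uniform on the whole product. For $U\subseteq[k]$ write
\[
X_U=(X_i)_{i\in U},\qquad\sigma(U)=\sum_{i\in U}X_i,\qquad U^c=\{0,\dots,k\}\setminus U.
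\]

\subsection*{Step 1. Two estimates for a fixed set of coordinates}

For $i\in U\subseteq[k]$ put
\[
d(i,U)=\log|A_i|-\HH(X_i\mid X_{U^c},T).
\]
For any $j\in U$, the tuple $X$ is determined by $X_{U^c}$, $T$ and $X_{U\setminus\{j\}}$. Hence
\[
\sum_{i=0}^k\log|A_i|-\log K\le\HH(X)\le\sum_{i\in U^c}\log|A_i|+\log N+\sum_{i\in U\setminus\{j\}}\big(\log|A_i|-d(i,U)\big).
\]
So $\sum_{i\in U\setminus\{j\}}d(i,U)\le\log(KN/|A_j|)\le\Lambda$. Summing over $j$ gives, for $|U|\ge2$,
\begin{equation}\label{def}
\frac1{|U|}\sum_{i\in U}d(i,U)\le\frac{\Lambda}{|U|-1}.
\end{equation}

Next let $f_U$ be the mass function of $X_0^*+\sum_{i\in U}X_i^*$, and put
\[
g(y)=\PP\Big(y+\sum_{i\in[k]\setminus U}X_i^*\in\Sigma\Big).
\]
Then $\PP(X_0+\sigma(U)=y)=f_U(y)g(y)/\rho$ and $\sum_yg(y)=|\Sigma|$. Therefore
\begin{equation}\label{recip}
\E\frac1{f_U(X_0+\sigma(U))}\le\frac{|\Sigma|}{\rho}\le KN.
\end{equation}

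\subsection*{Step 2. Random blocks}

Let $x=\sqrt{\theta k}\ge15$ and $m=\lceil x/3\rceil$. Then
\begin{equation}\label{room}
(m+2)(2m+1)\le\tfrac29x^2+3x+9\le\tfrac12x^2=\theta k/2.
\end{equation}
Using a uniformly random ordering of $[k]$, independent of $X$, choose $m+2$ disjoint blocks
\[
\Pi_t=(U_t,\,j_t,\,U_t'),\qquad1\le t\le m+2.
\]
Each block consists of $2m+1$ indices, divided into an $m$-set $U_t$, a single index $j_t$ and an $m$-set $U_t'$. Define
\begin{gather*}
\xi_t=X_{j_t},\qquad P_t=\sigma(U_t),\qquad Z_t=P_t+\xi_t+\sigma(U_t'),\qquad R_t=(\Pi_t,Z_t),\\
\Omega_r=(R_1,\dots,R_r),\qquad V_r=\sum_{t\le r}(P_t+\xi_t).
\end{gather*}

We claim that for every $t$,
\begin{equation}\label{hide}
\min\big\{\HH(\xi_t\mid P_t,\Omega_t),\ \HH(\xi_t\mid P_t+\xi_t,\Omega_t)\big\}\ge\E\log|A_{j_t}|-\Lambda/m.
\end{equation}
To see this, condition on all the blocks $\Pi_1,\dots,\Pi_{m+2}$, which can only decrease these entropies. For $U=U_t'\cup\{j_t\}$, the pair $(X_{U^c},T)$ determines $P_t$ and $\Omega_t$. For $U=U_t\cup\{j_t\}$, it determines $P_t+\xi_t$ and $\Omega_t$. So each of the two entropies is at least $\E\log|A_{j_t}|-\E\,d(j_t,U)$ for the appropriate $U$. In both cases $|U|=m+1$ and, given $U$, the index $j_t$ is uniform in $U$. Thus \eqref{def} proves \eqref{hide}.

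We now describe the effect of conditioning on $\Omega_r=\omega$. This fixes the first $r$ blocks and their sums $z_1,\dots,z_r$. Let $J=J(\omega)$ be the set of indices in $[k]$ outside these blocks, and put
\[
S_\omega=\Big\{(x_0,x_J)\in B\times\prod_{i\in J}A_i:\ x_0+\sum_{i\in J}x_i+z_1+\dots+z_r\in\Sigma\Big\}.
\]
The tuples of $S$ with these block sums form a Cartesian product of $S_\omega$ with one set for each block. Consequently, given $\Omega_r=\omega$:
\begin{itemize}
\item $(X_0,X_J)$ is uniform on $S_\omega$ and is independent of $V_r$;
\item if $r\le m+1$, the block $\Pi_{r+1}$ is independent of $X$ and lies in $J$, and $j_{r+1}$ is uniform on $J$.
\end{itemize}

Let $\rho_\omega$ be the density of $S_\omega$ in $B\times\prod_{i\in J}A_i$. For fixed blocks, the probability that $X$ has block sums $z_1,\dots,z_r$ is $\rho_\omega/\rho$ times the corresponding probability for $X^*$. Hence
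\begin{equation}\label{dens}
\E\,(1/\rho_{\Omega_r})\le1/\rho\le K.
\end{equation}
Let $f_\omega$ denote $f_U$ for $U=\bigcup_{t\le r}(U_t\cup\{j_t\})$. Averaging \eqref{recip} over the blocks gives
\begin{equation}\label{recip2}
\E\frac1{f_{\Omega_r}(X_0+V_r)}\le KN.
\end{equation}

\subsection*{Step 3. The average cost is small}

Put $h_r=\HH(V_r\mid\Omega_r)$. By \eqref{hide},
\[
h_1\ge\HH(P_1+\xi_1\mid P_1,\Omega_1)=\HH(\xi_1\mid P_1,\Omega_1)\ge\log n-\Lambda/m.
\]
On the other hand, for every $r$,
\[
h_r\le\HH(X_0+V_r\mid\Omega_r)\le\E\log\frac1{f_{\Omega_r}(X_0+V_r)}\le\log(KN).
\]
The first inequality uses conditional independence, the second uses $\DD\ge0$, and the third uses Jensen's inequality and \eqref{recip2}. Thus $h_{m+2}-h_1\le(m+1)\Lambda/m$, and we can fix $1\le r\le m+1$ with
\begin{equation}\label{incr}
h_{r+1}-h_r\le\Lambda/m.
\end{equation}
Write $V=V_r$, $\Omega=\Omega_r$ and $(j,\xi,P,R)=(j_{r+1},\xi_{r+1},P_{r+1},R_{r+1})$.

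For a value $\omega$ of $\Omega$ and $i\in J(\omega)$, condition on $\Omega=\omega$ and $j=i$. By Step 2, the triple $(\xi,P,R)$ is then independent of $V$. Moreover $V$ has law $\law(V\mid\Omega=\omega)$, which does not depend on $i$, and $\xi$ has law $\law(X_i\mid\Omega=\omega)$. Let $\kappa_{\omega,i}$ be the resulting cost function, and put
\[
\Gamma(\omega)=\frac1{|J|}\sum_{i\in J}\E\big[\kappa_{\omega,i}(X_i)\mid\Omega=\omega\big].
\]
Note that $R$ determines $j$ and that $(\Omega,R)=\Omega_{r+1}$. Averaging \eqref{avg} gives
\[
\E\Gamma(\Omega)=\II(\xi;P,R\mid\Omega,j)+\II(\xi;P+\xi,R\mid\Omega,j)+\HH(V+P\mid\Omega_{r+1},\xi)-h_r.
\]
Since $\HH(\xi\mid\Omega,j)\le\E\log|A_j|$, each mutual information is at most $\Lambda/m$ by \eqref{hide}. Also
\[
\HH(V+P\mid\Omega_{r+1},\xi)=\HH(V_{r+1}\mid\Omega_{r+1},\xi)\le h_{r+1}.
\]
With \eqref{incr}, this yields
\begin{equation}\label{cost}
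\E\Gamma(\Omega)\le3\Lambda/m.
\end{equation}

\subsection*{Step 4. Choosing the sets}

A nonnegative random variable exceeds three times its mean with probability less than $1/3$. By \eqref{dens}, \eqref{recip2} and \eqref{cost}, there is therefore a value $\omega$ with
\[
\rho_\omega\ge\frac1{3K},\qquad\E\Big[\frac1{f_\omega(X_0+V)}\Bigm|\Omega=\omega\Big]\le3KN,\qquad\Gamma(\omega)\le\frac{9\Lambda}m.
\]
From now on all probabilities are conditional on $\Omega=\omega$. Put
\[
\gamma=\frac{72\Lambda}{\theta m}\le\frac{216\Lambda}{\theta^{3/2}\sqrt k},
\]
and define
\[
B'=\Big\{b\in B:\E\frac1{f_\omega(b+V)}\le12KN\Big\},\qquad A_i'=\{a\in\operatorname{supp}X_i:\kappa_{\omega,i}(a)\le\gamma\}\quad(i\in J).
\]
By Jensen's inequality, Lemma~\ref{count} applies with $f=f_\omega$ and $\beta=\log(12KN)$. It gives \eqref{growth} for all indices in $J$.

It remains to choose $I\subseteq J$ and prove \eqref{sizes}. Since $X_0$ and $V$ are independent, Markov's inequality gives $\PP(X_0\in B')\ge3/4$. Each value of $X_0$ has probability at most $1/(\rho_\omega|B|)\le3K/|B|$. Hence $|B'|\ge|B|/(4K)$.

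By Markov's inequality again, the random set $F=\{i\in J:X_i\notin A_i'\}$ has expected size at most $\theta k/8$. (If $\Lambda=0$, all costs vanish and $F$ is empty.) So $|F|\le\theta k/2$ with probability at least $1/2$. There are at most $(2e/\theta)^{\theta k/2}$ subsets of $[k]$ of size at most $\theta k/2$. One of them, say $F_0$, therefore satisfies
\[
\PP(F=F_0)\ge\tfrac12(\theta/2e)^{\theta k/2}.
\]
Let $I=J\setminus F_0$. By \eqref{room}, $|I|\ge(1-\theta)k$. Every tuple of $S_\omega$ with $F=F_0$ has $x_i\in A_i'$ for all $i\in I$. Counting these tuples gives
\[
\prod_{i\in I}\frac{|A_i'|}{|A_i|}\ge\rho_\omega\,\PP(F=F_0)\ge\frac1{6K}\Big(\frac\theta{2e}\Big)^{\theta k/2}.
\]
This proves Theorem~\ref{general}.\qed

\section{Consequences}

We mostly use Theorem~\ref{general} with $\theta=1/2$. In this case it requires $k\ge450$, the exponent of $M$ in \eqref{growth} is at most $620\ell/\sqrt k$, and the product in \eqref{sizes} is at least $(4e)^{-k/4}/(6K)$.

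\begin{proof}[Proof of Theorem~\ref{main}]
Take $B=\{0\}$ and $A_i=A$, and let $A'$ be the largest of the sets $A_i'$ with $i\in I$. Since $|I|\ge(1-\theta)k$,
\[
\frac{|A'|}n\ge(6K)^{-\frac1{(1-\theta)k}}\Big(\frac\theta{2e}\Big)^{\frac\theta{2(1-\theta)}}.
\]
For $\theta=1/2$ this is $(6K)^{-2/k}(4e)^{-1/2}\ge\frac14K^{-2/k}$. For $\theta$ small in terms of $\eta$ and $k\ge225/\theta$, it is at least $(1-\eta)K^{-(1+\eta)/k}$. The sumset bound is \eqref{growth} with all indices equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bc}]
Apply Theorem~\ref{main} with $K=n^{\eps/4}$ and $N=n^c$. Then $M\le n^c$ and $620/\sqrt k\le\eps/4$. For $n\ge n_0(\eps)$ we obtain $|A'|\ge n^{1-\eps/8}$ and
\[
|\ell A'|\le12\,n^{c+\eps/4+c\eps\ell/4}\le n^{c(1+3\eps\ell/4)}\le|A'|^{c(1+\eps\ell)}.
\]
The last step uses $(1-\eps/8)(1+\eps\ell)\ge1+3\eps\ell/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{distinct}(a)]
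Let $A_i^0$ consist of the elements of $A_i$ that are the $i$-th coordinate of at least $n^{k-1}/(2kK)$ tuples of $S$. At least $n^k/(2K)$ tuples of $S$ lie in $\prod_iA_i^0$. Put $\alpha=\prod_i(|A_i^0|/n)$. These tuples have density at least $1/(2K\alpha)$ in $\prod_iA_i^0$, and $|A_i^0|\ge\alpha n$ for every $i$.

Apply Theorem~\ref{general} to them with $\theta=1/2$, $B=\{0\}$, and $(2K\alpha,Cn,\alpha n)$ in place of $(K,N,n)$. Then $M=2KC$. The resulting sets satisfy $\prod_{i\in I}(|A_i'|/n)\ge(4e)^{-k/4}/(12K)$. The largest of them is a set $Y\subseteq A_j^0$, for some $j$, with
\[
|Y|\ge\tfrac14K^{-2/k}n\ge\frac n{4K},\qquad|pY-qY|\le12(2KC)^{1+620(p+q)/\sqrt k}n.
\]

At least $|Y|n^{k-1}/(2kK)$ tuples of $S$ have $x_j\in Y$. For $i\ne j$, pigeonhole on the total sum and on the $k-2$ coordinates other than $i$ and $j$. This gives $t_i\in G$ with $|A_i\cap(t_i-Y)|\ge|Y|/(2kKC)$. Now redefine $A_j'=Y$ and $A_i'=A_i\cap(t_i-Y)$ for $i\ne j$. These sets have the required size, and any sum of $\ell$ of them lies in a translate of some $pY-qY$ with $p+q=\ell$.
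\end{proof}

For part (b) we use Ruzsa's triangle inequality $|U-W|\le|U-V||V-W|/|V|$ (see \cite{TV}). We also use the Pl\"unnecke--Ruzsa inequality for different summands \cite{Ru}: for finite nonempty sets $Y,F_1,\dots,F_h$,
\begin{equation}\label{pr}
|F_1+\dots+F_h|\le|Y|\prod_{u=1}^h\frac{|Y+F_u|}{|Y|}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{distinct}(b)]
Put $Q=2KC$. Let $B_0$ consist of the elements of $A_k$ that are the last coordinate of at least $n^{k-1}/(2K)$ tuples of $S$. Fixing the unused coordinates by averaging gives the following fact.
\begin{quote}
$(*)$ For all nonempty $B\subseteq B_0$ and $J\subseteq[k-1]$, some subset of $B\times\prod_{i\in J}A_i$ has density at least $1/(2K)$ and at most $Cn$ sums.
\end{quote}

Start with $J_0=[k-1]$. While $k_t:=|J_{t-1}|\ge450$, apply Theorem~\ref{general} with $\theta=1/2$ to the set given by $(*)$ for $B_{t-1}$ and $J_{t-1}$. Let $B_t$ be the resulting set $B'$, so that $|B_t|\ge|B_{t-1}|/(8K)$. Put
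\[
I_t=\{i\in I:|A_i'|\ge n/(24K)\}.
\]
Since $(24K)^{-k_t/4}<(4e)^{-k_t/4}/(12K)$, the product bound in \eqref{sizes} forces $|I\setminus I_t|\le k_t/4$. Hence $|I_t|\ge k_t/4$. Keep the sets $A_i'$ for $i\in I_t$, and put $F_t=\sum_{i\in I_t}A_i'$ and $J_t=J_{t-1}\setminus I_t$. Then
\begin{equation}\label{stage}
|B_t+F_t|\le12\,Q^{1+620\sqrt{k_t}}n,\qquad k_t\le(3/4)^{t-1}k.
\end{equation}
The process stops after $\tau$ steps, where $1\le\tau=O(\log k)$ and $|J_\tau|<450$.

In the first step we use all tuples of $S$ with last coordinate in $B_0$. There are at least $n^k/(2K)$ of them, so we may use the parameter $2K|B_0|/n\le2K$ in place of $2K$. This gives $|B_1|\ge n/(8K)$, and we set $A_k'=B_1$. For any $j\in I_1$, \eqref{growth} gives $|B_1\pm A_j'|\le Q^{O(1)}n$. The triangle inequality then gives $|B_1\pm B_1|\le Q^{O(1)}n$. So the set $Y=B_\tau\subseteq B_1$ satisfies
\[
|Y|\ge Q^{-O(\log k)}n,\qquad|Y-Y|\le Q^{O(1)}n,\qquad|Y+A_k'|\le Q^{O(1)}n.
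\]

For each remaining $i\in J_\tau$, apply $(*)$ to get a bipartite graph in $Y\times A_i$ of density at least $1/(2K)$, whose sums lie in a set $\Sigma_i$ of size at most $Cn$. Let $A_i'$ consist of the vertices of $A_i$ with at least $|Y|/(4K)$ neighbours. Then $|A_i'|\ge n/(4K)$. An element $y+a$ of $Y+A_i'$ equals $(y-y')+(y'+a)$ for each neighbour $y'$ of $a$. It therefore has at least $|Y|/(4K)$ representations in $(Y-Y)+\Sigma_i$, and so
\[
|Y+A_i'|\le\frac{4K\cdot Cn\,|Y-Y|}{|Y|}\le Q^{O(\log k)}n.
\]

Apply \eqref{pr} to the $O(\log k)$ sets $F_1,\dots,F_\tau$, $A_k'$ and $A_i'$ $(i\in J_\tau)$. Using \eqref{stage} and $Y\subseteq B_t$, we obtain
\[
|A_1'+\dots+A_k'|\le Q^{O(\log^2k)+620\sum_t\sqrt{k_t}}\,n=Q^{O(\sqrt k)}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{asym}]
Let $\mu$ be the law of $a-a'$ for independent uniform $a,a'\in A$. Convolution with $\mu$ is a positive semidefinite operator $\mathcal T$ on $\ell^2(G)$. The unit vector $u=|B|^{-1/2}1_B$ satisfies
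\[
\langle\mathcal Tu,u\rangle=\frac{\mathsf E(A,B)}{|A|^2|B|}\ge\frac1K.
\]
By the spectral theorem and Jensen's inequality, $\langle\mathcal T^su,u\rangle\ge K^{-s}$. This says that the tuples in $B\times A^s\times(-A)^s$ with sum in $B$ have density at least $K^{-s}$.

Apply Theorem~\ref{general} with $\theta=1/2$, $k=2s$, $N=|B|$ and $n=|A|$, and with $K^s$ in place of $K$. Then $M=K^sL$ and $620/\sqrt k\le\eps$. As in the proof of Theorem~\ref{main}, the largest $A_i'$ has size at least $\frac14(K^s)^{-2/k}|A|=|A|/(4K)$. Take $A'$ to be whichever of $\pm A_i'$ lies in $A$.
\end{proof}

\section{Lower bounds}

\subsection{The growth exponent}

A typical sum of $k$ elements of $\{0,1\}^d$ fluctuates by about $\sqrt k$ in each coordinate. In contrast, the $\ell$-fold sumset of any large subset spreads over about $\ell$ values in each coordinate. The next lemma makes the second fact precise. Sharper inequalities of this kind are known (see \cite{BKMP}), but this one has a short proof.

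\begin{lemma}\label{cube}
If $D\subseteq\{0,1\}^d\subset\Z^d$ and $|D|\ge2^de^{-\Delta}$, then for every $\ell\ge1$,
\[
\log|\ell D|\ge(d-8\Delta)\log(\ell+1)-d\log2.
\]
\end{lemma}

\begin{proof}
We construct dependent random vectors $Y^1,\dots,Y^\ell$, each uniform on $D$, one coordinate at a time. Suppose that their first $t-1$ coordinates have been chosen. Let $p_u$ be the probability that a uniform element of $D$ has $t$-th coordinate $1$, given that its first $t-1$ coordinates agree with those of $Y^u$. Call $u$ \emph{balanced} at step $t$ if $1/4\le p_u\le3/4$. Let $g_t$ be the number of balanced indices.

Put each balanced index into a set $F$ independently with probability $1/2$. Choose $w$ uniformly from $\{0,\dots,|F|\}$. Give the bit $1$ to a uniformly random $w$-subset of $F$, and the bit $0$ to the rest of $F$. Give each $u\notin F$ an independent bit, with mean $2p_u-1/2$ if $u$ is balanced and mean $p_u$ otherwise. Given the past, the bit of $Y^u$ has mean $p_u$. Hence each $Y^u$ is uniform on $D$.

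Given the past, the set $F$ and the bits outside $F$, the $t$-th coordinate of $\sum_uY^u$ is uniform on $|F|+1$ values. Given the past, $|F|$ is binomial with parameters $g_t$ and $1/2$, so $1/(|F|+1)$ has mean at most $2/(g_t+1)$. By Jensen's inequality, the conditional mean of $\log(|F|+1)$ is at least
\[
\log\frac{g_t+1}2\ge\frac{g_t}\ell\log(\ell+1)-\log2.
\]
The chain rule now gives
\[
\log|\ell D|\ge\HH\Big(\sum_uY^u\Big)\ge\frac{\log(\ell+1)}\ell\sum_t\E g_t-d\log2.
\]
A bit with mean outside $[1/4,3/4]$ has entropy less than $\log2-1/8$. Since $\HH(Y^u)\ge d\log2-\Delta$, the expected number of steps at which $u$ is unbalanced is at most $8\Delta$. Thus $\sum_t\E g_t\ge\ell(d-8\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $d$ be large, and put
\[
q=\big\lfloor2^{-d}(5\sqrt k)^{d/(c-1)}\big\rfloor,\qquad A=\{0,1\}^d\times\Z/q\Z\subset\Z^d\times\Z/q\Z.
\]
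Since $5\sqrt k>2^{c-1}$, we have $q\to\infty$ as $d\to\infty$. For large $d$, therefore,
\begin{equation}\label{size}
(4.5\sqrt k)^d<|A|^{c-1}\le(5\sqrt k)^d.
\end{equation}

Let $S$ consist of the tuples for which the $\Z^d$-component $y$ of the sum satisfies $\sum_t|y_t-k/2|\le d\sqrt k$. For a uniform tuple we have $\E|y_t-k/2|\le\sqrt k/2$, so $|S|\ge|A|^k/2$. The number of such vectors $y$ is at most
\[
e^d\Big(\sum_{v\in\Z}e^{-|v-k/2|/\sqrt k}\Big)^d\le\big(e(1+2\sqrt k)\big)^d\le(9\sqrt k)^d.
\]
Hence $|\Sigma(S)|\le q(9\sqrt k)^d=(4.5\sqrt k)^d|A|<|A|^c$.

Let $|A'|\ge|A|^{1-\eps}$. By \eqref{size} and the hypothesis on $\eps$,
\begin{equation}\label{epsA}
\eps\log|A|\le\frac d{120c\sqrt k}\le\frac d{2c\ell}.
\end{equation}
Put $\Delta=\eps\log|A|+\log2$, so that $|A'|\ge2e^{-\Delta}|A|$. Let $D$ be the set of points of $\{0,1\}^d$ above which $A'$ has at least $qe^{-\Delta}$ elements. Then $|D|\ge2^de^{-\Delta}$ and $|\ell A'|\ge qe^{-\Delta}|\ell D|$. Since $\ell\ge60$, we have $1+8\log(\ell+1)\le\ell$. Lemma~\ref{cube} and \eqref{epsA} give
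\begin{align*}
\log|\ell A'|&\ge\log|A|+d\log\frac{\ell+1}4-\Delta\big(1+8\log(\ell+1)\big)\\
&\ge\log|A|+d\log(15\sqrt k)-d/2-\ell\log2.
\end{align*}
On the other hand, \eqref{size} and \eqref{epsA} give
\[
c(1+\eps\ell)\log|A|\le\log|A|+d\log(5\sqrt k)+d/2.
\]
The first bound exceeds the second by $d(\log3-1)-\ell\log2$, which is positive for large $d$.
\end{proof}

Taking $c=2$ shows that $620/\sqrt k$ in Theorem~\ref{main} cannot be replaced by $o(1/(\sqrt k\log k))$, even when $K=2$.

\subsection{The density and the main term}\label{other}

Fix $k$ and a rational $\alpha\in(0,1)$. Let $A$ be the union of a finite subgroup $G_0$ of size $\alpha n$ and $(1-\alpha)n$ elements that are linearly independent over $\Z$. Then $S=G_0^k$ satisfies \eqref{hyp} with $K=\alpha^{-k}$ and $N=n$. As $n\to\infty$, any $A'\subseteq A$ with $|A'+A'|=o(n^2)$ contains only $o(n)$ of the independent elements. Hence $|A'|\le(K^{-1/k}+o(1))n$.

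Next let $n$ be an odd prime, and let $A=\{(x,x^2):x\in\mathbb F_n\}$, which is a Sidon set. For any integer $1\le N\le n^2$, let $S$ consist of the tuples whose sum is one of the $N$ most popular elements of $\mathbb F_n^2$. Then \eqref{hyp} holds with $K=n^2/N$. Every $A'\subseteq A$ with $|A'|\ge\frac14K^{-2/k}n$ satisfies
\[
|A'+A'|\ge\tfrac12|A'|^2\ge\tfrac1{32}(KN)^{1-4/k}.
\]
So neither exponent in the main term $KN$ can be replaced by an absolute constant less than $1$.

\end{document}
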